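\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Z}{\ensuremath{\mathbf Z}}
\newcommand*{\spin}{\ensuremath{\mathrm{Spin}^c}}
\newcommand*{\s}{\mathfrak s}
\DeclareMathOperator{\bip}{Bip}

\begin{document}

\title{A Heegaard diagram with one generator for each hypertree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, K\'alm\'an, and Rasmussen identified the support of the sutured Floer homology of the complement of the standard Seifert surface of a special alternating link with the set of hypertrees in a hypergraph. We give a short proof that works directly with the chain complex. The complement has a Heegaard diagram whose generators are the Tutte matchings of a trinity, and a shortest path argument shows that their $\spin$ structures run through the hypertrees exactly once. In particular, the differential vanishes. No torsion, determinant, or knot Floer homology is used.
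\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct explanation of why two sets of lattice points attached to a plane bipartite graph are the same. Throughout, $G\subset S^2$ is a connected bipartite graph with at least one edge, with color classes $E$ and $V$ and set of regions $R$. Multiple edges and cut vertices are allowed.

The first set is topological. Replace the vertices of $G$ by disks and its edges by half-twisted bands, all of the same handedness. The result is a Seifert surface $F_G$ of a special alternating link $L_G$. Let $(M_G,L_G)$ be the sutured manifold complementary to $F_G$. Its sutured Floer homology \cite{sfh} splits along the set $\spin(M_G,L_G)$ of relative $\spin$ structures, an affine space over $H_1(M_G;\Z)$, and has \emph{support}
\[S(F_G)=\{\,\s\in\spin(M_G,L_G)\mid SFH(M_G,L_G,\s)\ne0\,\}.\]

The second set is combinatorial and goes back to Postnikov \cite{post} and K\'alm\'an \cite{kalman}. Let $\bip(E,R)$ be the bipartite graph in which $e\in E$ is joined to $r\in R$ when $e$ lies on the boundary of $r$. A \emph{hypertree} in the hypergraph $(E,R)$ is a vector $\mathbf f\in\Z^R$ such that some spanning tree of $\bip(E,R)$ has valence $\mathbf f(r)+1$ at every $r\in R$. We say that such a tree \emph{realizes} $\mathbf f$. The hypertrees form the set $Q_{(E,R)}$, and $Q_{(V,R)}$ is defined likewise.

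\begin{theorem}[Juh\'asz--K\'alm\'an--Rasmussen {\cite[Theorem 1.1]{jkr}}]\label{thm:main}
We have
\[S(F_G)\cong Q_{(E,R)}\cong-Q_{(V,R)}.\]
The first isomorphism is induced by a $\Z$-affine identification of $\spin(M_G,L_G)$ with a hyperplane in $\Z^R$, and the second is a translation of $\Z^R$.
\end{theorem}

The proof in \cite{jkr} passes through Euler characteristics. By work of Friedl, Juh\'asz, and Rasmussen \cite{decat}, which draws on the knot Floer homology of alternating links and on the surface decomposition theorem, the group $SFH(M_G,L_G)$ is determined by its Euler characteristic. That, in turn, is a Turaev torsion, given by a determinant of Fox derivatives. K\'alm\'an's formula \cite[Theorem 10.5]{kalman} expresses $Q_{(E,R)}$ as a second determinant, and an intricate elimination turns one determinant into the other. The last isomorphism is a separate result \cite[Theorem 8.3]{kalman}. Later, K\'alm\'an and Mathews \cite{contact} matched hypertrees with tight contact structures on $(M_G,L_G)$, and showed that the contact invariants form a basis of the groups computed in \cite{jkr}.

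We use none of these results. Instead we write down a Heegaard diagram in which each $\beta$-curve has at most three intersection points, and show that no two of its generators have the same $\spin$ structure. From Floer theory we need only the definition of $SFH$ and the formula for the difference of the $\spin$ structures of two generators. Both isomorphisms come out together, as does the fact that each non-zero group is $\Z$.

Several ingredients have a history. Our generators are the matchings studied by Tutte \cite{tutte} and Berman \cite{berman}. The diagram is a sutured relative of the Kauffman state diagram of Ozsv\'ath and Szab\'o \cite{os}; for other diagrams of Seifert surface complements, see \cite{hjs}. The bijection between matchings and hypertrees (Proposition \ref{pro:bij}) is due to K\'alm\'an \cite[Section 10]{kalman}, who obtained it by repeatedly modifying a spanning tree; see also \cite{km,hmv,toth}. We prove it from scratch. Our first step is Temperley's correspondence between matchings and trees, cf.\ \cite{kpw}. The second combines weights related to the marker points in root polytopes \cite{post,kp} with the use of distances in the dual graph as potentials, a standard device for planar flows \cite{hassin}. What we add is the diagram, which makes the bijection compute the Floer homology by itself, and the short proof of the bijection.

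Section \ref{sec:hyp} contains the combinatorics and Section \ref{sec:sfh} the Heegaard diagram. They are combined in Section \ref{sec:main}, and Section \ref{sec:ex} works through an example.

\section{Hypertrees and Tutte matchings}\label{sec:hyp}

Place a point in each region of $G$, denote the set of these points by $R$ as well, and join each of them to all corners of its region. This divides $S^2$ into triangles, forming the \emph{trinity} of $G$. The points of $R$, $E$, and $V$ are called red, emerald, and violet, and each triangle has one corner of each color. Direct the edges of $G$ from $V$ to $E$. Call the triangles to their left \emph{white} and those to their right \emph{black}, or the other way round; either choice will do in this section. Triangles on the two sides of any edge of the trinity then have opposite colors.

Let $W$ be the set of white triangles, and write $r(t)$, $e(t)$, $v(t)$ for the corners of $t\in W$. Fix $t_0\in W$, with corners $r_0$, $e_0$, $v_0$. There is one white triangle for each edge of $G$, so $|W|=|R|+|E|+|V|-2$ by Euler's formula.

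\begin{Def}
A \emph{Tutte matching} is a bijection
\[x\colon W\to(R\cup E\cup V)\setminus\{e_0,v_0\}\]
that sends each triangle to one of its corners. For $r\in R$, we put
\begin{align*}
\mathbf a_x(r)&=\#\{\,t\in W\mid r(t)=r,\ x(t)=e(t)\,\},\\
\mathbf b_x(r)&=\#\{\,t\in W\mid r(t)=r,\ x(t)=v(t)\,\}.
\end{align*}
\end{Def}

Let $\mathbf d(r)$ be the number of white triangles at $r$. Exactly one of them is matched to $r$, so
\begin{equation}\label{eq:sum}
\mathbf a_x+\mathbf b_x=\mathbf d-\mathbf 1.
\end{equation}

\begin{proposition}\label{pro:bij}
The map $x\mapsto\mathbf a_x$ is a bijection from the set of Tutte matchings to $Q_{(E,R)}$, and $x\mapsto\mathbf b_x$ is a bijection from the same set to $Q_{(V,R)}$.
\end{proposition}

The two claims differ only by exchanging $E$ and $V$, so we treat the first. It will follow at once from Lemmas \ref{lem:tree} and \ref{lem:unique}.

Let $G_V$ be the plane graph formed by the edges of the trinity that join $E$ to $R$. Its regions are disks, one around each violet point, so it is connected. Up to repeated edges it is $\bip(E,R)$, so we may use $G_V$ to define hypertrees. The dual graph $G_V^*$ has vertex set $V$, and we direct each of its edges from the white triangle it crosses to the black one. We identify the edge sets of both graphs with $W$. Thus $t\in W$ joins $e(t)$ to $r(t)$ in $G_V$, while in $G_V^*$ it runs from $v(t)$ to a violet point that we call $v'(t)$.

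Recall that $T\subset W$ is a spanning tree of $G_V$ if and only if $W\setminus T$ is a spanning tree of $G_V^*$. We call such a $T$ \emph{good} if all edges of the tree $W\setminus T$ point toward $v_0$.

\begin{lemma}\label{lem:tree}
The map $x\mapsto T_x=\{\,t\in W\mid x(t)\notin V\,\}$ is a bijection from Tutte matchings to good trees, and $T_x$ realizes $\mathbf a_x$.
\end{lemma}

\begin{proof}
The set $T_x$ has $|E|+|R|-1$ elements, so it is a spanning tree of $G_V$ unless it contains a cycle $C$. Suppose that it does. The edges of $C$ are matched to vertices of $C$, hence to all of them, and so $e_0\notin C$. Let $\Delta$ be the component of $S^2\setminus C$ that does not contain $v_0$. It does not contain $e_0$ either, since $e_0$ and $v_0$ are adjacent. Therefore every point of $R\cup E\cup V$ in $\Delta$ is matched to some $t\in W$. As an edge of $G_V$, this $t$ lies in $\Delta\cup C$, and it is not on $C$ because the edges of $C$ are used up. So $\Delta$ contains at least as many edges of $G_V$ as it does vertices and regions together. This contradicts Euler's formula for the open disk $\Delta$.

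In a rooted tree, there is exactly one way to match the edges bijectively to incident non-root vertices: each edge goes to its end farther from the root. Apply this to $T_x$ rooted at $e_0$, and to $W\setminus T_x$ rooted at $v_0$, where $x$ sends each edge to its tail. We see that $T_x$ is good and that it determines $x$. Conversely, for any good tree $T$, the same rule defines a Tutte matching $x$ with $T_x=T$. Finally, the edges of $T_x$ at $r$ are the one matched to $r$ and the $\mathbf a_x(r)$ edges matched to their emerald ends.
\end{proof}

\begin{lemma}\label{lem:unique}
Every hypertree in $(E,R)$ is realized by exactly one good tree.
\end{lemma}

\begin{proof}
For $w\colon W\to\Z$, the \emph{total} of $w$ at $p\in E\cup R$ is its sum over the edges of $G_V$ at $p$. For $h\colon V\to\Z$, let
\[\delta h(t)=h(v'(t))-h(v(t)).\]
Black and white triangles alternate around $p$, so the edges at $p$ form a directed closed walk in $G_V^*$, namely the boundary of the face containing $p$. This has two consequences. First, since $H^1(S^2;\Z)=0$, two functions on $W$ have the same totals if and only if they differ by some $\delta h$. Second, each edge of the connected graph $G_V^*$ lies on a directed closed walk, so every vertex has a directed path to $v_0$.

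Put $m=|R|$, and let $T$ be a spanning tree of $G_V$ that realizes $\mathbf f$. For $t\in T$, let $w_T(t)$ be the number of red points in the component of $T-t$ that contains $r(t)$. For $t\notin T$, let $w_T(t)=0$. Then $w_T$ is positive on $T$, and
\begin{equation}\label{eq:totals}
w_T\text{ has total }m\text{ at each }e\in E\text{, and total }m\,\mathbf f(r)+1\text{ at each }r\in R.
\end{equation}
Indeed, the edges of $T$ at $e$ together count each red point once. The $\mathbf f(r)+1$ edges at $r$ all count $r$, while every other red point is counted by all but one of them.

\emph{Uniqueness:} Let $T$ and $T'$ be good trees realizing $\mathbf f$. By \eqref{eq:totals}, we have $w_{T'}-w_T=\delta h$ for some $h$ with $h(v_0)=0$. On $W\setminus T$ we have $\delta h=w_{T'}\ge0$. Every violet point has a directed path to $v_0$ in $W\setminus T$, so $h\le0$. By symmetry, $h\ge0$. Hence $w_T=w_{T'}$, and $T=T'$.

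\emph{Existence:} Let $T$ be any spanning tree realizing $\mathbf f$. Regard $w_T$ as a length function on the edges of $G_V^*$, and let $h(v)$ be the length of a shortest directed path from $v$ to $v_0$. Then $w=w_T+\delta h$ is non-negative by the triangle inequality, and it vanishes along all shortest paths to $v_0$. For each $v\ne v_0$, take such a path from $v$ with as few edges as possible, and select its first edge. The selected edges form a spanning tree of $G_V^*$ directed toward $v_0$. Their complement $T'$ is thus a good tree, and $w$ vanishes outside $T'$.

Now $w$ has the totals \eqref{eq:totals}. The totals at emerald points show that $w\le m$ everywhere. To reach the total $m\,\mathbf f(r)+1$, the tree $T'$ must therefore have at least $\mathbf f(r)+1$ edges at $r$, that is, at least as many as $T$. This holds for every $r\in R$, and the two trees have the same number of edges, each with one red end. So equality holds for every $r$, and $T'$ realizes $\mathbf f$.
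\end{proof}

\section{Sutured Floer homology}\label{sec:sfh}

We first recall what we need from \cite{sfh}. Let $(M,\gamma)$ be a balanced sutured manifold, and view $\gamma$ as the common boundary of the subsurfaces $R_-$ and $R_+$ of $\partial M$. Suppose that a surface $\Sigma$ with $\partial\Sigma=\gamma$ divides $M$ into $U_\alpha$ and $U_\beta$, which are obtained from collars of $R_-$ and $R_+$, respectively, by attaching $1$-handles. Then $\Sigma$, together with the boundaries $\alpha_i$ and $\beta_j$ of the co-cores of these handles, is a \emph{Heegaard diagram} of $(M,\gamma)$. A \emph{generator} is a set of points of $(\bigcup\alpha_i)\cap(\bigcup\beta_j)$ with exactly one point on each curve. We use two facts.

\begin{enumerate}
\item[(F1)] If $H_2(M;\Z)=0$, the diagram is admissible \cite[Corollary 3.12]{sfh}. In that case $SFH(M,\gamma,\s)$ is, by definition, the homology of a complex freely generated by those generators $x$ whose associated $\spin$ structure $\s(x)$ equals $\s$.
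\item[(F2)] Given generators $x$ and $y$, travel from the points of $x$ to those of $y$ along the $\beta$-curves, and back along the $\alpha$-curves. Let $\epsilon(x,y)\in H_1(M;\Z)$ be the class of the resulting cycle. Then $\s(y)-\s(x)$ is Poincar\'e dual to $\epsilon(x,y)$, up to a universal sign that depends only on conventions \cite[Lemma 4.7]{sfh}.
\end{enumerate}

Next we describe $M=M_G$. Write $S^3$ as the union of $S^2\times[-1,1]$ and two balls, and let $N\subset S^2$ be a regular neighborhood of $G$. A half-twist in a band merely rotates the solid tube around it, so we may take $N\times[-1,1]$ as the thickening of $F_G$. The closure of $S^2\setminus N$ consists of disks $D_r$, $r\in R$. Hence $M$ consists of the two balls and the $1$-handles $D_r\times[-1,1]$ that join them. We identify $D_r$ with $D_r\times\{0\}$.

The surface $R_-\subset\partial M$ is a push-off of $F_G$. It is made of disks $X_u$, one for each $u\in V\cup E$, and bands, one for each edge of $G$. Because of the half-twists, the disks of the violet vertices lie on one of the two balls, say $B_V$, and those of the emerald vertices lie on the other, $B_E$. Each band gets from $B_V$ to $B_E$ by making half a turn around its edge. As all twists have the same handedness, either all bands pass to the left of their edges or all pass to the right. We let the triangles on that side be the white ones. Then the bands $Y_t$ are indexed by $t\in W$, and
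\begin{equation}\label{eq:core}
\parbox{0.85\linewidth}{the core arc $c_t$ of $Y_t$ runs from $X_{v(t)}$ to $X_{e(t)}$, crosses $\partial D_{r(t)}$ once, and misses every other $\partial D_r$.}
\end{equation}

Since $M$ retracts to a graph with two vertices joined by $|R|$ edges, we have $H_2(M;\Z)=0$. For the same reason, intersection numbers with the disks $D_r$, co-oriented toward $B_E$, give an identification
\begin{equation}\label{eq:h1}
H_1(M;\Z)=\Bigl\{\,\mathbf z\in\Z^R\Bigm|\sum_{r\in R}\mathbf z(r)=0\,\Bigr\}.
\end{equation}

\begin{proposition}\label{pro:diagram}
The sutured manifold $(M_G,L_G)$ has a Heegaard diagram whose generators are the Tutte matchings, and in which $\epsilon(x,y)=\mathbf a_y-\mathbf a_x$.
\end{proposition}

\begin{proof}
\emph{The diagram:} Choose a collar $\partial M\times[0,2]$ of $\partial M=\partial M\times\{0\}$ that meets each $D_r$ in $\partial D_r\times[0,2]$. Let $M'$ be the closure of its complement, a smaller copy of $M$. We divide $M$ into
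\begin{align*}
U_\alpha&=\bigl(R_-\times[0,1]\bigr)\ \cup\bigcup_{u\in V\cup E}\bigl(X_u\times[1,2]\bigr)\ \cup\ M',\\
U_\beta&=\bigl(R_+\times[0,2]\bigr)\ \cup\bigcup_{t\in W}\bigl(Y_t\times[1,2]\bigr).
\end{align*}
After rounding corners, $\Sigma=U_\alpha\cap U_\beta$ is a surface with boundary $L_G$.

Each $Y_t\times[1,2]$ is a $1$-handle, attached to $R_+\times[0,2]$ along the two disks $(Y_t\cap L_G)\times[1,2]$. Its co-core is $c_t\times[1,2]$, and we let $\beta_t$ be the boundary of this rectangle.

In $U_\alpha$, consider the disjoint disks $A_u=X_u\times\{3/2\}$ for $u\in V\cup E$ and $A_r=D_r\cap M'$ for $r\in R$. Cutting along all of them leaves a collar of $R_-$ and two balls, corresponding to $B_V$ and $B_E$. If we do not cut along $A_{v_0}$ and $A_{e_0}$, then each ball stays attached to the collar along a single disk, and what we get is again a collar of $R_-$. So $U_\alpha$ is a collar of $R_-$ with $1$-handles whose co-cores are the $A_p$, $p\in(R\cup E\cup V)\setminus\{e_0,v_0\}$. We let $\alpha_p=\partial A_p$ for these $p$.

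\emph{The generators:} By \eqref{eq:core}, the curve $\beta_t$ meets $\partial A_{v(t)}$ once on one vertical side of its rectangle, $\partial A_{e(t)}$ once on the other vertical side, and $\partial A_{r(t)}$ once on the side $c_t\times\{2\}$. It meets no other $\partial A_p$. Thus $\beta_t\cap\alpha_p$ is one transverse point if $p$ is a corner of $t$, and it is empty otherwise. A generator is therefore the same thing as a Tutte matching.

\emph{The difference class:} To find the $r$-coordinate of $\epsilon(x,y)$, push $D_r$ slightly toward $B_E$. The new disk misses all $\alpha$-curves, and it meets $\beta_t$ only if $r(t)=r$. In that case it cuts the rectangle $c_t\times[1,2]$ along a vertical segment, which separates the point $\beta_t\cap\partial A_{e(t)}$ from the points $\beta_t\cap\partial A_{v(t)}$ and $\beta_t\cap\partial A_{r(t)}$. So a path in $\beta_t$ from the point of $x$ to the point of $y$ has intersection number
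\[[\,y(t)=e(t)\,]-[\,x(t)=e(t)\,]\]
with the disk, where a bracket is $1$ if the statement in it holds and $0$ otherwise. The sum over all $t$ with $r(t)=r$ is $\mathbf a_y(r)-\mathbf a_x(r)$.
\end{proof}

\section{The main result}\label{sec:main}

We can now prove Theorem \ref{thm:main} in the following more precise form. Let $\Pi\subset\Z^R$ be the hyperplane of vectors with coordinate sum $|E|-1$.

\begin{theorem}
There is an affine isomorphism $\varphi\colon\spin(M_G,L_G)\to\Pi$ such that
\[SFH(M_G,L_G,\s)\cong\begin{cases}\Z&\text{if }\varphi(\s)\in Q_{(E,R)},\\0&\text{otherwise.}\end{cases}\]
Moreover, $Q_{(E,R)}=\mathbf d-\mathbf 1-Q_{(V,R)}$.
\end{theorem}

\begin{proof}
We use the diagram of Proposition \ref{pro:diagram}. Every $\mathbf a_x$ lies in $\Pi$, which is an affine space over the lattice \eqref{eq:h1}. By (F2) and the formula $\epsilon(x,y)=\mathbf a_y-\mathbf a_x$, there is an affine isomorphism $\varphi$ with $\varphi(\s(x))=\mathbf a_x$ for all generators $x$. By Proposition \ref{pro:bij}, the complex in (F1) has exactly one generator if $\varphi(\s)\in Q_{(E,R)}$, and none otherwise. A differential on $\Z$ is zero, which proves the first claim. The second follows from Proposition \ref{pro:bij} and \eqref{eq:sum}.
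\end{proof}

\begin{remark}
The diagram also explains the determinant identity of \cite[Theorem 4.1]{jkr}, although we did not need it. Orient $\beta_t$ so that $c_t\times\{2\}$ runs from $v(t)$ to $e(t)$. Then all intersections on a given $\alpha$-curve have the same sign, so we may orient the $\alpha$-curves to make every intersection positive. The $\spin$-graded Euler characteristic of the complex is then $\pm\sum_x\operatorname{sgn}(x)\prod_r r^{\mathbf a_x(r)}$. This is the determinant of the matrix whose column $t$ has the entries $1$, $r(t)$, $1$ in the rows $r(t)$, $e(t)$, $v(t)$, with the rows $e_0$ and $v_0$ omitted. Expanding along column $t_0$ leaves the enhanced adjacency matrix of \cite{kalman,jkr}. By \cite{decat}, the same Euler characteristic is the Turaev torsion.
\end{remark}

\section{A sample calculation}\label{sec:ex}

We illustrate Lemma \ref{lem:unique} on the running example of \cite{jkr}, keeping its labels. Here $m=|R|=4$, $|E|=4$, $|V|=5$, and $\mathbf d=(2,3,4,2)$. The first four rows of the table describe the trinity.
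\[
\begin{array}{c|ccccccccccc}
t&t_0&t_1&t_2&t_3&t_4&t_5&t_6&t_7&t_8&t_9&t_{10}\\\hline
r(t)&r_0&r_3&r_1&r_1&r_1&r_0&r_2&r_2&r_2&r_3&r_2\\
e(t)&e_0&e_1&e_1&e_3&e_2&e_3&e_3&e_2&e_1&e_0&e_0\\
v(t)&v_0&v_0&v_1&v_0&v_2&v_3&v_2&v_1&v_4&v_4&v_3\\
v'(t)&v_3&v_4&v_0&v_2&v_1&v_0&v_3&v_2&v_1&v_0&v_4\\\hline
w_T(t)&0&1&2&3&4&1&0&0&1&4&0\\
w(t)&1&3&1&4&4&0&0&0&0&2&1\\
x(t)&r_0&e_1&r_1&e_3&e_2&v_3&v_2&v_1&v_4&r_3&r_2
\end{array}
\]
The spanning tree $T=\{t_1,t_2,t_3,t_4,t_5,t_8,t_9\}$ of $G_V$ realizes $\mathbf f=(0,2,0,1)$. It is not good, since its complement contains the edge $t_0$, which leaves $v_0$. With respect to $w_T$, the distances from $v_0,\ldots,v_4$ to $v_0$ are $h=(0,1,1,1,2)$. The function $w=w_T+\delta h$ vanishes on the directed path
\[v_4\xrightarrow{\ t_8\ }v_1\xrightarrow{\ t_7\ }v_2\xrightarrow{\ t_6\ }v_3\xrightarrow{\ t_5\ }v_0,\]
whose complement is the good tree realizing $\mathbf f$. The last row shows the corresponding Tutte matching $x$, which generates the Floer homology in the $\spin$ structure $\varphi^{-1}(\mathbf f)$. It has $\mathbf a_x=(0,2,0,1)$ and $\mathbf b_x=(1,0,3,0)$, in agreement with \eqref{eq:sum}.

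\end{document}
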